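\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bcdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Dual Yamada--Watanabe Theorem via Predictable Exchanges]
{The Dual Yamada--Watanabe Theorem for L\'evy driven SDEs via Predictable Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dual Yamada--Watanabe theorem; independent increments; joint uniqueness in law; predictable exchange}
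\subjclass[2020]{60H10, 60G51, 60H05}

\begin{abstract}
We give a short proof of Criens' dual Yamada--Watanabe theorem for one-dimensional stochastic differential equations whose driver is a semimartingale with independent increments. The core of that theorem is that uniqueness of the law of the solution forces uniqueness of the joint law of solution and driver. We derive this from an elementary symmetry: two independent copies of the driver keep their joint law when their increments are exchanged on a predictable set. The argument needs no martingale problem, no representation theorem and no It\^o formula, and it allows fixed times of discontinuity.
\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}
Yamada and Watanabe \cite{YW} showed that a Brownian stochastic differential equation (SDE) with weak existence and strong (pathwise) uniqueness has a strong solution, whose law is unique. For semimartingale drivers, Jacod \cite{J80} turned this into an equivalence by replacing uniqueness of the law of the solution with \emph{weak joint uniqueness}, that is, uniqueness of the joint law of solution and driver.

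When the coefficient of the noise never vanishes, one can solve the equation for the driver, and the two notions of uniqueness in law agree. Where the coefficient vanishes, the solution keeps no record of the noise. Cherny \cite{Cherny} discovered that for Brownian SDEs the two notions agree all the same. Infinite-dimensional Brownian versions can be found in \cite{CR,Ondrejat,Rehmeier}. The case with jumps is due to Criens \cite{Criens}, who also pointed out a gap in an earlier argument for Poisson drivers.

This note gives a simpler proof of Criens' theorem, which reads as follows. The coefficients \(\mu\) and \(\sigma\) are arbitrary real-valued predictable functionals of the path, and the terminology is recalled in Section~\ref{sec:2}.

\begin{theorem}\label{thm:dual}
Let the driver \(L\) be a quasi-left continuous semimartingale with independent increments, for instance a L\'evy process. Then the three properties below are equivalent for the equation
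\begin{equation}\label{eq:SDE}
dX_t = \mu_t(X)\,dt + \sigma_t(X)\,dL_t, \qquad X_0 = x_0 \in \R.
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] Weak existence and strong uniqueness.
\item[\textup{(ii)}] Strong existence and weak uniqueness.
\item[\textup{(iii)}] Strong existence and weak joint uniqueness.
\end{enumerate}
\end{theorem}

As in \cite{Criens}, Jacod's theorem gives (i) \(\Leftrightarrow\) (iii), and the task is to show that weak uniqueness implies weak joint uniqueness (Theorem~\ref{thm:joint}). Our argument runs as follows. Take an independent copy \(U\) of \(L\) and exchange the increments of \(L\) and \(U\) on the set \(\{\sigma(X)=0\}\). By symmetry, the result \((L',V)\) is again a pair of independent drivers, and \(X\) solves the equation driven by \(L'\). Weighting the probability measure by a function of \(V\) does not affect \(L'\). By weak uniqueness it cannot affect the law of \(X\) either, so \(X\) and \(V\) are independent. As \(L\) can be read off from \((X,V)\), the law of \((X,L)\) is determined.

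The plan of recovering \(L\) from \(X\) and an independent process \(V\) is Cherny's, and so is the idea of letting a second process drive the same solution. He works with two auxiliary Brownian motions, L\'evy's characterization, an enlarged filtration and regular conditional distributions; see \cite{Rehmeier} for a detailed account. Our \(V\) is the process used in \cite{Criens}, where independence is also obtained by changing the measure. There one computes the characteristics of \(V\), describes the laws of \(V\) and \(X\) by two martingale problems, and proves that the test martingales are orthogonal. Returning from the martingale problem to the SDE requires representation theorems for continuous local martingales and for random measures. The same method is used for Brownian noise in \cite{CR}.

What we add is that the exchange makes all of these tools unnecessary. Lemma~\ref{lem:exchange} gives the joint law of \((L',V)\) directly from the definition of independent increments and Dynkin's lemma. After that, the density \(1+\1_\Gamma(V)\), normalized, produces a new solution on the same filtration, with the explicit driver \(L'\). The lemma is modelled on known invariance principles. An exchange fixes \(L+U\) and integrates a predictable sign against \(L-U\), and the passage from reflections at deterministic times to predictable signs is familiar from Ocone martingales \cite{CV,Ocone}. See also \cite{Kallenberg} for predictable transformations of exchangeable processes.

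We write \(H\bcdot Y\) for the stochastic integral \(\int_{(0,\cdot]}H_s\,dY_s\), and identities between random objects are meant almost surely. Section~\ref{sec:2} contains the definitions, the statements and the properties of the integral that we use. Section~\ref{sec:3} contains the proof.

\section{The Setting and Main Results}\label{sec:2}
Let \(\D\) be the space of c\`adl\`ag paths \(\R_+\to\R\), with the \(\sigma\)-field \(\mathcal D\) and the right-continuous filtration \((\mathcal D_t)_{t\ge0}\) generated by the coordinates. The data of \eqref{eq:SDE} are a number \(x_0\), two real-valued predictable processes \(\mu,\sigma\) on \(\D\), and the law \(\Lambda\) of a semimartingale with independent increments that starts at zero. All filtered probability spaces \(\B=(\Omega,\F,(\F_t)_{t\ge0},P)\) satisfy the usual conditions.

\begin{definition}
\begin{enumerate}
\item[(i)] A \emph{driver} on \(\B\) is a semimartingale \(L\) with law \(\Lambda\) such that \(L_t-L_s\) is independent of \(\F_s\) whenever \(s\le t\).
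\item[(ii)] A \emph{solution} is a triple \((\B,L,X)\), where \(L\) is a driver on \(\B\) and \(X\) is a c\`adl\`ag adapted process such that
\[
X = x_0+\int_0^\cdot \mu_s(X)\,ds+\sigma(X)\bcdot L,
\]
the existence of both integrals being part of the requirement. It is \emph{strong} if \(X\) is adapted to the completed filtration generated by \(L\).
\item[(iii)] \emph{Weak (strong) existence} means that there is a (strong) solution.
\item[(iv)] \emph{Strong uniqueness} means that \(X=X'\) for any two solutions \((\B,L,X)\) and \((\B,L,X')\). \emph{Weak uniqueness} means that the law of \(X\) is the same for all solutions, and \emph{weak joint uniqueness} that the law of \((X,L)\) is.
\end{enumerate}
\end{definition}

In \cite{Criens} the driver is quasi-left continuous and is specified by deterministic characteristics instead of \(\Lambda\). This gives the same solutions. Indeed, a semimartingale starting at zero has independent increments relative to the filtration if and only if its characteristics are deterministic, and then its law and its characteristics determine each other \cite[Theorems II.4.15, II.4.25, Lemma II.2.44]{JS}. Quasi-left continuity amounts to \(\Lambda\) having no fixed time of discontinuity.

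In this setting Jacod's theorem \cite[Corollary 8.4]{J80} takes the following form.

\begin{theorem}[Jacod]\label{thm:jacod}
For a quasi-left continuous driver, \eqref{eq:SDE} has weak existence and strong uniqueness if and only if it has strong existence and weak joint uniqueness.
\end{theorem}

Weak joint uniqueness trivially implies weak uniqueness. Theorem~\ref{thm:dual} therefore follows from Theorem~\ref{thm:jacod} and the next result, whose quasi-left continuous case is \cite[Theorem 2.3]{Criens}.

\begin{theorem}\label{thm:joint}
Whether or not the driver is quasi-left continuous, weak uniqueness for \eqref{eq:SDE} implies weak joint uniqueness.
\end{theorem}

The proof does not use Theorem~\ref{thm:jacod}. From stochastic calculus it needs only the following textbook facts, in which \(Y\) is a semimartingale and all integrands are predictable. See \cite[Sections II.2 and IV.2]{Protter}, and \cite[Section 10.2 b)]{J79} for product spaces.
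\begin{enumerate}
\item[(I1)] The integral is bilinear. If \(K\) is \(Y\)-integrable, then \(H\) is \((K\bcdot Y)\)-integrable if and only if \(HK\) is \(Y\)-integrable, and in that case \(H\bcdot(K\bcdot Y)=(HK)\bcdot Y\).
\item[(I2)] Bounded integrands are integrable. If \(H^n\to H\) pointwise and \(|H^n|\le |K|\) for a \(Y\)-integrable \(K\), then \((H^n\bcdot Y)_t\to(H\bcdot Y)_t\) in probability for each \(t\).
\item[(I3)] Semimartingales, integrability and integrals are preserved when \(P\) is replaced by an equivalent probability measure, and when \(\B\) is replaced by its augmented product with another filtered probability space.
\end{enumerate}
We also use that an integral is a functional of the paths which depends only on their law. This is standard, and implicit in \cite{Criens}. We include the proof for completeness.

\begin{lemma}\label{lem:law}
For \(j=1,2\), let \(X^j\) be a c\`adl\`ag adapted process and \(Y^j\) a semimartingale on \(\B^j\), and suppose that \((X^1,Y^1)\) and \((X^2,Y^2)\) have the same law \(R\). Let \(t\ge0\), and let \(h\) be a predictable process on \(\D\) such that \(h(X^j)\) is \(Y^j\)-integrable for both \(j\). Then there is a measurable \(\Phi\colon\D\times\D\to\R\) with \((h(X^j)\bcdot Y^j)_t=\Phi(X^j,Y^j)\) for both \(j\).
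\end{lemma}
\begin{proof}
For \(h=\1_{\Gamma\times(r,\infty)}\) with \(\Gamma\in\mathcal D_r\) take \(\Phi(x,y)=\1_\Gamma(x)(y_{t\vee r}-y_r)\), and for \(h=\1_{\Gamma\times\{0\}}\) with \(\Gamma\in\mathcal D_0\) take \(\Phi=0\). The claim is linear in \(h\). It also passes to dominated limits \(h_n\to h\): by (I2) the corresponding \(\Phi_n\) are Cauchy in \(R\)-measure, and their limit serves for \(h\). The monotone class theorem now covers bounded \(h\), and truncation covers the rest.
\end{proof}

\section{Proof of Theorem \ref{thm:joint}}\label{sec:3}
For a path \(y\) and \(s\ge0\), let \(\theta_s y = y_{\cdot\vee s}-y_s\) be the path of its increments after time \(s\), so that \(y=y_{\cdot\wedge s}+\theta_s y\). Put \(\Lambda_s=\Lambda\circ\theta_s^{-1}\). By induction over successive increments, a semimartingale \(L\) with \(L_0=0\) is a driver if and only if, for every \(s\), the path \(\theta_sL\) is independent of \(\F_s\) and has law \(\Lambda_s\).

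Call a pair \(Y=(L,U)\) of semimartingales starting at zero a \emph{driving pair} if, for every \(s\ge0\),
\begin{equation}\label{eq:pair}
\theta_sY \text{ is independent of } \F_s \text{ and has law } \Lambda_s\otimes\Lambda_s.
\end{equation}
For a predictable set \(A\subseteq\Omega\times\R_+\), define the \emph{exchange on \(A\)} by
\[
S_A(L,U)=\big(\1_{A^c}\bcdot L+\1_A\bcdot U,\ \ \1_{A^c}\bcdot U+\1_A\bcdot L\big).
\]

\begin{lemma}\label{lem:exchange}
For every predictable set \(A\), the map \(S_A\) sends driving pairs to driving pairs.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Suppose that weak uniqueness holds, and let \((\B^*,L,X)\) be a solution.

\smallskip\noindent
\emph{Step 1: Exchange.} Take a driver \(U\) on a second space \(\B^o\), and work on the augmented product \(\B\) of \(\B^*\) and \(\B^o\). By (I3), the equation for \(X\) still holds there. For \(r>s\), the path \(\theta_r(L,U)\) is independent of \(\F_r^*\otimes\F_r^o\), hence of \(\F_s\). Letting \(r\downarrow s\) shows that \((L,U)\) is a driving pair. Set
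\[
A=\{\sigma(X)=0\},\qquad (L',V)=S_A(L,U).
\]
By Lemma~\ref{lem:exchange}, \((L',V)\) is a driving pair. In particular \(V\) has law \(\Lambda\). Since \(\sigma(X)\1_{A^c}=\sigma(X)\) and \(\sigma(X)\1_A=0\), (I1) shows that \(\sigma(X)\) is \(L'\)-integrable and that
\begin{equation}\label{eq:same}
\sigma(X)\bcdot L'=\sigma(X)\bcdot L.
\end{equation}

\smallskip\noindent
\emph{Step 2: \(X\) and \(V\) are independent.} Fix \(\Gamma\in\mathcal D\), and define a probability measure \(Q\) equivalent to \(P\) by
\[
\frac{dQ}{dP}=\frac{1+\1_\Gamma(V)}{1+\Lambda(\Gamma)}.
\]
Under \(P\), the three objects \(\F_s\), \(\theta_sV\) and \(\theta_sL'\) are independent. As \(V=V_{\cdot\wedge s}+\theta_sV\), it follows that \(\theta_sL'\) is independent of \(\F_s\vee\sigma(V)\). The density is measurable for this \(\sigma\)-field, so
\[
Q\big(G\cap\{\theta_sL'\in\Gamma'\}\big)=Q(G)\,\Lambda_s(\Gamma'),\qquad G\in\F_s,\ \Gamma'\in\mathcal D.
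\]
Together with (I3) and \eqref{eq:same}, this says that under \(Q\) the process \(L'\) is a driver and \(X\) solves the equation driven by it. Weak uniqueness gives \(Q(X\in\Gamma')=P(X\in\Gamma')\), which rearranges to
\[
P(X\in\Gamma',\,V\in\Gamma)=P(X\in\Gamma')\,\Lambda(\Gamma).
\]
Hence \((X,V)\) has law \((P\circ X^{-1})\otimes\Lambda\), and this law is the same for all solutions.

\smallskip\noindent
\emph{Step 3: Recovery of \(L\).} The semimartingale \(N=\sigma(X)\bcdot L\) equals \(X-x_0-\int_0^\cdot\mu_s(X)\,ds\), which is a fixed measurable function of \(X\). Let \(\rho=1/\sigma\) on \(\{\sigma\ne0\}\) and \(\rho=0\) elsewhere. By (I1),
\[
L=\1_{A^c}\bcdot L+\1_A\bcdot L=\rho(X)\bcdot N+\1_{\{\sigma(X)=0\}}\bcdot V.
\]
Now take two solutions. By Step 2, their pairs \((X,V)\) have the same law. By Lemma~\ref{lem:law}, applied to the last two integrals, each \(L_t\) is the same measurable function of \((X,V)\) for both. So the two laws of \((X,L)\) coincide.
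\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Let \(\mathcal A\) be the class of predictable sets \(A\) such that \(S_A\) sends every driving pair on \(\B\) to a driving pair.

\smallskip\noindent
\emph{Step 1: \(\mathcal A\) is a Dynkin system.} It contains \(\Omega\times\R_+\), because \(\Lambda_s\otimes\Lambda_s\) is symmetric. Two exchanges cancel where they overlap: by (I1), \(S_A\circ S_{A'}=S_{A\triangle A'}\). So \(\mathcal A\) is closed under symmetric differences, and in particular under proper differences. Finally, let \(A_n\in\mathcal A\) increase to \(A\), and let \(Y\) be a driving pair. By (I2), \((S_{A_n}Y)_t\to(S_AY)_t\) in probability for each \(t\). Property \eqref{eq:pair} survives such limits, since it is equivalent to
\[
E\big[\1_G\,f(\theta_sY)\big]=P(G)\int f\,d(\Lambda_s\otimes\Lambda_s)
\]
for all \(G\in\F_s\) and all bounded continuous functions \(f\) of finitely many coordinates. Thus \(A\in\mathcal A\).

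\smallskip\noindent
\emph{Step 2: \(\mathcal A\) contains \(A=G\times(r,\infty)\) for \(r\ge0\) and \(G\in\F_r\).} Let \(Y\) be a driving pair and put \(Y'=S_AY\). If \(s\ge r\), then \(\theta_sY'\) equals \(\theta_sY\) on \(G^c\), and it equals \(\theta_sY\) with its two components interchanged on \(G\). As \(G\in\F_s\) and \(\Lambda_s\otimes\Lambda_s\) is symmetric, \(Y'\) satisfies \eqref{eq:pair} at \(s\). If \(s<r\), then, because \(Y'=Y\) on \([0,r]\),
\[
\theta_sY=\theta_s(Y_{\cdot\wedge r})+\theta_rY,\qquad
\theta_sY'=\theta_s(Y_{\cdot\wedge r})+\theta_rY'.
\]
The common first term is \(\F_r\)-measurable. By the case \(s=r\), the second terms have the same conditional law given \(\F_r\). So \(\theta_sY'\) and \(\theta_sY\) have the same conditional law given \(\F_r\), and hence given \(\F_s\). Again \(Y'\) satisfies \eqref{eq:pair}.

\smallskip
The sets \(G\times\{0\}\) with \(G\in\F_0\) also lie in \(\mathcal A\), since the exchange on them is the identity. Together with the sets of Step 2 they form a \(\pi\)-system that generates the predictable \(\sigma\)-field. By Dynkin's lemma, \(\mathcal A\) contains every predictable set.
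\end{proof}

\begin{remark}
The orthogonality argument in \cite{Criens} relies on \(L\) and \(U\) never jumping together, which fails at a fixed time of discontinuity. An exchange simply interchanges two simultaneous jumps. This is why Theorem~\ref{thm:joint} needs no quasi-left continuity.
\end{remark}

\end{document}
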